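\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\tV}{\widetilde V}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Wave operators for time-dependent potentials]{On the $L^p$ boundedness of the wave operators for Schr\"odinger equations with time-dependent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

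\begin{abstract}
We study $H(t)=-\Delta+V(t,x)$ on $\R^n$, $n\geq3$, where $V$ is real and Schwartz in $x$, and need not be small or converge as $t\to\infty$. If $V$ obeys Mikhlin bounds in $t$ and zero energy is regular for its limit points, then the wave operators are bounded on $L^p$ for all $1\leq p\leq\infty$, with no frequency cut-off. If $V$ only has bounded $q$-variation on dyadic time intervals, and its limit points also have no bound states, then they are bounded for $|\frac1p-\frac12|<\frac1q$. This range is sharp up to its endpoints. For a time-periodic potential the wave operators are unbounded for every $p\neq2$, unless the potential is independent of time.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_0=-\Delta$ on $L^2(\R^n)$, and let $H(t)=H_0+V(t,x)$ with $V$ real, bounded and short range in $x$. Write $U(t,s)$ for the propagator of $i\partial_tu=H(t)u$. By Cook's method the wave operators
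$$
W_\pm(s)=s\text{\,--}\lim_{t\to\pm\infty}U(s,t)e^{-i(t-s)H_0}
$$
exist and are isometries. We ask when they are bounded on $L^p$. By time reversal it is enough to treat $W=W_+$. If $P_{sc}(s)=W(s)W(s)^*$ is the projection onto the scattering states, then
\begin{equation}\label{eq:intertwine}
U(t,s)P_{sc}(s)=W(t)e^{-i(t-s)H_0}W(s)^*.
\end{equation}
Bounds on $W(s)$ and $W(s)^*$ that are uniform in $s$ therefore carry $L^p$ estimates from the free flow to the perturbed one.

For time-independent potentials the basic theorem is due to Yajima \cite{Yaj}. The time-dependent problem was taken up by Soffer and Wu \cite{SW1}. In three dimensions they bounded the \emph{high frequency} part of the wave operator for a class of potentials obeying Mikhlin-type conditions in $t$. The sequel \cite{SW2} gives a new low frequency argument in the static case, with a view to time-dependent potentials. As far as we know, the boundedness of the full wave operator for large potentials of this kind has remained open, as has the time-periodic case. We answer both questions, and we find how much variation in time each $p$ allows.

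A \emph{limit point} of $V$ is a limit $V_\infty$, in the Schwartz space $\cS$, of a sequence $V(t_j,\cdot)$ with $t_j\to\infty$. We call it \emph{regular} if $(H_0+V_\infty)\psi=0$ has no non-zero solution that vanishes at infinity. Equivalently, zero is neither an eigenvalue nor a resonance. We write $\la x\ra=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{thm:main}
Let $n\geq3$. Assume that $|\partial_t^j\partial_x^\alpha V(t,x)|\leq C_{j,\alpha,N}\la t\ra^{-j}\la x\ra^{-N}$ for $t\geq0$ and all $j,\alpha,N$, and that every limit point of $V$ is regular. Then $W(s)$ and $W(s)^*$ are bounded on $L^p(\R^n)$ for all $1\leq p\leq\infty$, uniformly in $s\geq0$.
\end{theorem}

A model is $V_0(x)+\sin(\log(1+t))V_1(x)$. The operators $H(t)$ may have negative eigenvalues. When the limiting operators have none, $V$ need not even be continuous in time. For a function $m$ with values in a seminormed space, let $\Var_q(m;I)$ be the supremum of $(\sum_j\|m(t_{j+1})-m(t_j)\|^q)^{1/q}$ over increasing sequences in $I$.

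\begin{theorem}\label{thm:var}
Let $n\geq3$ and $2\leq q<\infty$. Assume that, in every Schwartz seminorm,
$$
\sup_{t\geq0}\|V(t)\|+\sup_{T\geq0}\Var_q(V;[T,2T+1])<\infty.
$$
Assume also that every limit point $V_\infty$ is regular and that $H_0+V_\infty\geq0$. Then $W(s)$ and $W(s)^*$ are bounded on $L^p(\R^n)$ for $|\frac1p-\frac12|<\frac1q$, uniformly in $s\geq0$.

For each $q>2$ there is such a potential for which $W(0)$ is unbounded on $L^p$ whenever $|\frac1p-\frac12|>\frac1q$.
\end{theorem}

The spectral hypothesis holds, for instance, if $V\geq0$. Taking $q=2$ gives all $1<p<\infty$. The theorem also covers a static potential plus a term that is $O(t^{-1/q})$ together with its time derivative. For undamped periodic oscillations only $p=2$ remains, even at high frequency.

\begin{theorem}\label{thm:per}
Let $n\geq2$. Let $V$ be continuous and periodic in $t$, with $|V(t,x)|\les\la x\ra^{-1-\epsilon}$ for some $\epsilon>0$. Suppose that for some $p\in[1,\infty]$, $p\neq2$, and some $M$,
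\begin{equation}\label{eq:perhyp}
|\la g,W(0)f\ra|\les\|f\|_p\|g\|_{p'}\qquad\text{whenever }\widehat f,\widehat g\in C_c^\infty(\{|\xi|>M\}).
\end{equation}
Then $V$ does not depend on $t$.
\end{theorem}

The static theory is extensive. See \cite{BS} for structure formulas, \cite{CMY} for endpoints and threshold obstructions, and \cite{GG,EG} for higher order operators. Hoshiya and Taira \cite{HT} show that modified wave operators are unbounded for $p\neq2$. For time-dependent potentials, dispersive or Strichartz estimates are proved under various assumptions in \cite{RS,Gol,Bec}, without $L^p$ bounds on wave operators. The $L^2$ scattering theory of periodic potentials goes back to \cite{YajPer,How}. Theorem~\ref{thm:per} shows that their dispersive estimates cannot come from bounding the factors in \eqref{eq:intertwine} separately. We have not tried to lower the assumptions in $x$, which are stronger than those of \cite{Yaj,SW1}. We do not decide the case $|\frac1p-\frac12|=\frac1q$.

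Our method comes from Goldberg and Green \cite[Lemma~3.3]{GG}, who built on work of Yajima. They reduce the most singular part of the wave operator for $\Delta^2+V$ to a scalar kernel acting on spherical averages. In the variable $|x|^4$ this kernel is a truncated Hilbert transform. We have no stationary representation, but a similar reduction works in the time variable. The kernel of $e^{itH_0}V(t)e^{-itH_0}$ carries the phase $(|y|^2-|x|^2)/4t$. Its time integral therefore acts on spherical averages as a convolution in the variable $|x|^2$. The Fourier multiplier of that convolution is \emph{the time profile of the potential, as a function of $1/4t$}. One-dimensional multiplier theorems then take the place of the bounds for the Hilbert transform.

Section~\ref{sec:prelim} contains notation and the one-dimensional estimates. In Section~\ref{sec:lead} we state an expansion of the wave operator and bound its leading terms. Section~\ref{sec:rem} treats the remainder and proves the positive results. The counterexample and Theorem~\ref{thm:per} are in Section~\ref{sec:osc}. The expansion is established in Section~\ref{sec:exp}.

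\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second argument, $D=-i\nabla$, and $\delta=|\frac1p-\frac12|$. Except in Theorem~\ref{thm:per} and Lemma~\ref{lem:packets} we assume $n\geq3$, so that
\begin{equation}\label{eq:conv}
\int_s^t\la r-s\ra^{-n/2}\la t-r\ra^{-n/2}\,dr\les\la t-s\ra^{-n/2}.
\end{equation}
A kernel $A(x,y)$ is \emph{admissible} if $\sup_x\int|A|\,dy+\sup_y\int|A|\,dx<\infty$. It then defines a bounded operator on every $L^p$.

For functions on $[0,\infty)$ we use the norms
$$
\|m\|_{\cV^q}=\sup\|m\|+\sup_{T\geq0}\Var_q(m;[T,2T+1]),\qquad
\|m\|_{\cM}=\sup\|m\|+\sup_{t<t'}\la t\ra\frac{\|m(t')-m(t)\|}{t'-t}.
$$
The letter $\cX$ means $\cM$ in the setting of Theorem~\ref{thm:main}, and $\cV^q$ in that of Theorem~\ref{thm:var}. Both norms are submultiplicative and obey Minkowski's inequality. Neither increases under $m\mapsto m(\cdot+h)$ with $h\geq0$, and $\cM\subset\cV^q$. We write $F\in\cX(\cS)$ if the norm is finite for each Schwartz seminorm. By Sobolev embedding and Minkowski's inequality, this is the same as $\|\partial_x^\alpha F(\cdot,x)\|_\cX\les\la x\ra^{-N}$ for all $\alpha,N$.

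Such an $F$ has an expansion $\sum_\nu m_\nu(t)e_\nu(x)$ in Hermite functions, with $\|m_\nu\|_\cX$ rapidly decreasing. The constants in our estimates involve only finitely many Schwartz seminorms, and those of $e_\nu$ grow polynomially in $\nu$. So we may always replace $F$ by a single product $m(t)e(x)$ with $e\in\cS$ real. We call this \emph{separating variables}.

From here through Section~\ref{sec:rem}, $S$ and $T$ range over $1,2,4,\dots$. Fix a smooth partition of unity $1=\sum_T\zeta_T$ on $[0,\infty)$, where $\zeta_1$ is supported in $[0,2]$ and $\zeta_T=\zeta(\cdot/T)$ is supported in $[T/2,2T]$ for $T\geq2$. For $\phi\in\cS$ put $\phi_t=e^{itH_0}\phi$. The formula for the free propagator gives
\begin{equation}\label{eq:free}
\phi_t(x)=t^{-n/2}e^{-i|x|^2/4t}\,\widetilde\phi(1/t,x/t),\qquad
\widetilde\phi(\tau,\eta)=c_n\int e^{i\eta\cdot z/2-i\tau|z|^2/4}\phi(z)\,dz,
\end{equation}
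and $\widetilde\phi$ is smooth in $\tau$ with values in $\cS$. When $t\approx T\geq2$, separating variables replaces $\phi_t(x)$ by
\begin{equation}\label{eq:sep}
T^{-n/2}e^{-i|x|^2/4t}c(t/T)e(x/T),\qquad\|c\|_{C^1}\leq1.
\end{equation}

Define the weighted spherical average
$$
f^\flat(\rho)=\tfrac12\rho^{(n-2)/2}\int_{S^{n-1}}f(\sqrt\rho\,\theta)\,d\theta\quad(\rho>0),\qquad f^\flat(\rho)=0\quad(\rho\leq0).
$$
Then $\int F(|x|^2)f(x)\,dx=\int Ff^\flat\,d\rho$. Let $\omega_T(x)=\min(|x|/T,T/|x|)$.

\begin{lemma}\label{lem:avg}
Let $1<p<\infty$ and let $Q$ be a cube of side $T$. Then
$$
(1_Q)^\flat(|x|^2)\les T^{n-2}\omega_T(x),\qquad
\|(1_Qf)^\flat\|_{L^p(\R)}\les T^{(n-2)/p'}\|\omega_T^{1/p'}f\|_{L^p(Q)}.
$$
The same bounds hold, uniformly in $x_0$, with $1_Q$ replaced by $|e((\cdot-x_0)/T)|$ for a rapidly decreasing $e$, and $L^p(Q)$ replaced by $L^p(\R^n)$. Moreover, $\sum_TA_T$ is bounded on $L^p$ if, uniformly in $T$,
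\begin{equation}\label{eq:loc}
|\la g,A_Tf\ra|\les\|\omega_T^{1/p}g\|_{p'}\|\omega_T^{1/p'}f\|_p.
\end{equation}
\end{lemma}

\begin{proof}
A sphere of radius $R$ meets $Q$ in a set of area $O(\min(R,T)^{n-1})$. Dividing by $2R$ gives the first bound, since $n\geq3$. The second follows from H\"older's inequality on each sphere, $|(1_Qf)^\flat|^p\leq((1_Q)^\flat)^{p-1}(1_Q|f|^p)^\flat$. For rapidly decreasing weights, sum over cubes. The last claim follows from H\"older's inequality in $T$, because $\sum_T\omega_T(x)^a\les1$ for each $a>0$.
\end{proof}

We use the multiplier theorem of Coifman, Rubio de Francia and Semmes \cite{CRS}: if $2\leq q<\infty$ and $\delta<1/q$, then a function $\mu$ is a Fourier multiplier on $L^p(\R)$ with norm $\les\sup|\mu|+\Var_q(\mu;\R)$. We also put
$$
\epsilon_T(\sigma)=\min\Big(\frac{\sigma+T}{T^2},\frac{T^2}{\sigma+T}\Big)^{1/4},\qquad\sigma\geq0.
$$
Since $(\sigma+T)/T^2$ decreases at least by half when $T$ doubles, $\sup_\sigma\sum_T\epsilon_T(\sigma)<\infty$.

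\begin{lemma}\label{lem:mult}
Let $T\geq2$, let $m$ be supported in $[T/2,2T]$, and set
$$
\kappa_m(\rho)=T^{-2}\int m(t)e^{i\rho/4t}\,dt.
$$
If $\delta<1/q$, then
\begin{equation}\label{eq:multq}
\|\kappa_m*F\|_{L^p(\R)}\les\|m\|_{\cV^q}\|F\|_{L^p(\R)},\qquad\|\kappa_m\|_{L^{p'}(\R)}\les T^{-1/p}\|m\|_{\cV^q}.
\end{equation}
For $e\in\cS$, uniformly in $x_0\in\R^n$ and $\sigma\geq0$,
\begin{equation}\label{eq:multM}
\int_{\R^n}\Big|\kappa_m(|y|^2-\sigma)\,e\Big(\frac{y-x_0}T\Big)\Big|\,dy\les T^{n-2}\epsilon_T(\sigma)\|m\|_\cM.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $\tau=1/4t$ gives
\begin{equation}\label{eq:mu}
\kappa_m(\rho)=\int\mu(\tau)e^{i\rho\tau}\,d\tau,\qquad\mu(\tau)=(2T\tau)^{-2}m(1/4\tau),
\end{equation}
where $\mu$ is supported in $\frac18\leq T\tau\leq\frac12$. Monotone substitutions preserve $q$-variation, so the multiplier theorem gives the first bound in \eqref{eq:multq}. Fix $\chi_0\in C_c^\infty((\frac1{16},\frac34))$ equal to one on $[\frac18,\frac12]$. The second bound follows by applying the first, in $L^{p'}$, to the inverse Fourier transform of $\chi_0(T\tau)$.

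Next, $\|\mu(\cdot/T)\|_{H^1}\les\|m\|_\cM$. By Plancherel and Cauchy--Schwarz, $\int|\kappa_m(\rho)|\la\rho/T\ra^{1/4}d\rho\les\|m\|_\cM$. By Lemma~\ref{lem:avg}, the integral in \eqref{eq:multM} is at most a constant times
$$
T^{n-2}\int_0^\infty|\kappa_m(\rho-\sigma)|\,\epsilon_T(\rho)\,d\rho.
$$
Finally $\epsilon_T(\rho)\les\la(\rho-\sigma)/T\ra^{1/4}\epsilon_T(\sigma)$, because $(\rho+T)/(\sigma+T)$ and its reciprocal are at most $1+|\rho-\sigma|/T$.
\end{proof}

\section{The Leading Terms}\label{sec:lead}

We build the wave operator from two kinds of pieces. For $F\in\cX(\cS)$, $\phi,\psi\in\cS$ and a scalar function $K$, define, for $f\in\cS$,
$$
B[F]f=\int_0^\infty e^{itH_0}F(t)e^{-itH_0}f\,dt,\qquad
R[K;\phi,\psi]f=\int_0^\infty\!\!\int_0^\infty K(s,t)\,\phi_s\,\la\psi_t,f\ra\,ds\,dt.
$$
We call $K$ \emph{tame} if it vanishes for $s>t$, satisfies
\begin{equation}\label{eq:K1}
\|K(\cdot,\cdot+h)\|_\cX\les\la h\ra^{-n/2},\qquad h\geq0,
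\end{equation}
and has the following regularity in $t$ alone. If $\cX=\cM$, it is locally Lipschitz on $\{s<t\}$, with
\begin{equation}\label{eq:K2M}
|\partial_tK(s,t)|\les\la t-s\ra^{-n/2-1}.
\end{equation}
If $\cX=\cV^q$, then for $T\geq2$ and $s\leq T/8$ we can write $K(s,\cdot)=K'+K''$ on $[T/2,2T]$, where on that interval
\begin{equation}\label{eq:K2q}
\sup|K'|+\Var_q(K')\les T^{-n/2},\qquad\sup|K''|\les T^{1-n}.
\end{equation}

\begin{prop}\label{prop:exp}
Assume the hypotheses of Theorem~\ref{thm:main} or Theorem~\ref{thm:var}, and fix $N$. For $s_0\geq0$ and $f\in\cS$,
\begin{equation}\label{eq:exp}
W(s_0)f=f+iB[V(s_0+\cdot)]f+i\int_{\R^n}B[V_u]\big(f(\cdot-u)\big)\,du+i\sum_{\alpha,\beta}R[K_{\alpha\beta};e_\alpha,e_\beta]f.
\end{equation}
Each $\cX(\cS)$ seminorm of $V_u$ is $O(|u|^{1-n}\la u\ra^{-2})$, and the functions $\la\alpha\ra^N\la\beta\ra^NK_{\alpha\beta}$ are tame. All bounds are uniform in $\alpha$, $\beta$ and $s_0$.
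\end{prop}

This is where the spectral hypotheses are used. We prove it in Section~\ref{sec:exp}, and first estimate the terms of type $B$.

\begin{lemma}\label{lem:born}
Let $F\in\cX(\cS)$. Then $B[F]$ is bounded on $L^p$ for $1\leq p\leq\infty$ if $\cX=\cM$, and for $\delta<1/q$ if $\cX=\cV^q$. Its norm is controlled by finitely many $\cX(\cS)$ seminorms of $F$.
\end{lemma}

\begin{proof}
Insert $\zeta_T(t)$ in the integral. For $T=1$ we use, as in \cite{JSS}, the identity
$$
e^{itH_0}e^{i\eta\cdot x}e^{-itH_0}f=e^{i\eta\cdot x+it|\eta|^2}f(x+2t\eta).
$$
It bounds this piece on every $L^p$ by $\int_0^2\|\widehat F(t)\|_1\,dt$. For $T\geq2$ the kernel is
$$
\int\zeta_T(t)(4\pi t)^{-n}e^{i(|y|^2-|x|^2)/4t}\,\widehat F\Big(t,\frac{y-x}{2t}\Big)\,dt.
$$
The functions $(t,z)\mapsto\zeta_T(t)(T/t)^n\widehat F(t,Tz/2t)$ are bounded in $\cX(\cS)$. After separating variables, the kernel becomes
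$$
B_T(x,y)=T^{2-n}e\Big(\frac{y-x}T\Big)\kappa_m(|y|^2-|x|^2),\qquad\|m\|_\cX\leq1.
$$

If $\cX=\cM$, then \eqref{eq:multM} gives $\int|B_T(x,y)|\,dy\les\epsilon_T(|x|^2)$. The same holds with $x$ and $y$ exchanged, since $\overline{\kappa_m(-\rho)}=\kappa_{\overline m}(\rho)$. Hence $\sum_TB_T$ is admissible.

If $\cX=\cV^q$, tile $\R^n$ by cubes of side $T$. Given two cubes $Q,Q'$, multiply $e$ by a unit-scale bump function equal to one on $(Q'-Q)/T$ and apply Fourier inversion. This writes $e((y-x)/T)$, on $Q\times Q'$, as a superposition of characters $e^{i\eta\cdot(y-x)}$ with total mass $O(\la\dist(Q,Q')/T\ra^{-n-1})$. The characters can be absorbed into $f$ and $g$. What remains is a convolution in $\rho=|x|^2$ acting on spherical averages. By \eqref{eq:multq} and Lemma~\ref{lem:avg},
$$
|\la g,B_Tf\ra|\les\sum_{Q,Q'}\la\dist(Q,Q')/T\ra^{-n-1}\|\omega_T^{1/p}g\|_{L^{p'}(Q)}\|\omega_T^{1/p'}f\|_{L^p(Q')}.
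$$
Here the factor $T^{2-n}$ has cancelled $T^{(n-2)/p+(n-2)/p'}$. Schur's test on the cubes now gives \eqref{eq:loc}.
\end{proof}

\section{The Remainder}\label{sec:rem}

\begin{prop}\label{prop:rem}
Let $K$ be tame and $\phi,\psi\in\cS$. Then $R[K;\phi,\psi]$ is bounded on $L^p$ for $1\leq p\leq\infty$ if $\cX=\cM$, and for $\delta<1/q$ if $\cX=\cV^q$.
\end{prop}

The adjoint of this operator is $R[K^*;\psi,\phi]$, where $K^*(s,t)=\overline{K(t,s)}$. It therefore suffices to consider $p\geq2$, provided we treat both kernels. In the three lemmas below, $L$ denotes either $K$ or $K^*$, and $R=R[L;\phi,\psi]$.

\begin{lemma}\label{lem:remM}
If $\cX=\cM$, then $\sup_x\int|R(x,y)|\,dy<\infty$.
\end{lemma}

\begin{proof}
We have $R(x,y)=\int b(t)\overline{\psi_t(y)}\,dt$, where $b(t)=\int L(s,t)\phi_s(x)\,ds$ is bounded uniformly in $x$. This takes care of the piece containing $\zeta_1(t)$. For $T\geq2$, $\sigma\geq0$ and Lipschitz $g$, \eqref{eq:sep} and \eqref{eq:multM} give
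\begin{equation}\label{eq:row}
\int\Big|\int\zeta_T(t)e^{-i\sigma/4t}g(t)\overline{\psi_t(y)}\,dt\Big|\,dy\les T^{n/2}\epsilon_T(\sigma)\sup_{[T/2,2T]}\big(|g|+T|g'|\big).
\end{equation}
Let $\vartheta\in C_c^\infty((\frac14,4))$ equal one on $[\frac12,2]$. Split $b=b_1+b_2$ by inserting $\vartheta(s/t)$ and $1-\vartheta(s/t)$ in the integral.

On the support of $1-\vartheta(s/t)$, \eqref{eq:K1} and \eqref{eq:K2M} show that $|L|+T|\partial_tL|\les T^{-n/2}$. Since $\int\|\phi_s\|_\infty\,ds<\infty$, the same bound holds for $b_2$. By \eqref{eq:row} with $\sigma=0$, its contribution is $O(\epsilon_T(0))$.

For $b_1$ take $\sigma=|x|^2$ and $g(t)=e^{i\sigma/4t}b_1(t)$. Use \eqref{eq:free} and substitute $1/s=1/t+u$:
$$
g(t)=\int e^{-i\sigma u/4}\,\vartheta(s/t)L(s,t)\,s^{2-n/2}\,\widetilde\phi(1/s,x/s)\,du.
$$
At fixed $u\neq0$ the phase does not depend on $t$, and $(s,t)$ does not cross the diagonal. The derivative $t\,d/dt$ acts as
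$$
t\partial_t+\frac{s^2}t\partial_s=\frac{s^2}t(\partial_s+\partial_t)+\frac{t^2-s^2}t\,\partial_t.
$$
Since $s\approx t$, \eqref{eq:K1} and \eqref{eq:K2M} show that applying this vector field to $L$ gives $O(\la t-s\ra^{-n/2})$. It also preserves the bounds on the other factors, uniformly in $x$. Changing back to the variable $s$, we obtain $|g|+T|g'|\les T^{-n/2}$. So $b_1$ contributes $O(\epsilon_T(|x|^2))$. Both contributions are summable in $T$, uniformly in $x$.
\end{proof}

Now let $\cX=\cV^q$, $p\geq2$ and $\delta<1/q$. In particular $\delta<\frac12$. Write $R=R_{\rm near}+R_{\rm far}$, where $R_{\rm near}$ is obtained by multiplying $L$ by $\sum_{T\geq2}\zeta_T(t)1_{|t-s|\leq T/4}$.

\begin{lemma}\label{lem:near}
The operator $R_{\rm near}$ is bounded on $L^p$.
\end{lemma}

\begin{proof}
Fix $T\geq2$ and $h=t-s$, with $|h|\leq T/4$. By \eqref{eq:sep} and \eqref{eq:K1}, we need to estimate
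$$
A_{T,h}f(x)=T^{-n}e(x/T)\int m(t)e^{-i|x|^2/4(t-h)}\check F(1/4t)\,dt.
$$
Here $m$ is supported in $[T/2,2T]$ and $\|m\|_{\cV^q}\les\la h\ra^{-n/2}$. Also $F=(\tilde e(\cdot/T)f)^\flat$ with $\tilde e\in\cS$, and $\check F(\tau)=\int e^{i\rho\tau}F(\rho)\,d\rho$. With $\mu$ as in \eqref{eq:mu}, define $G$ by $\check G=\mu\check F$. Then $\|G\|_p\les\la h\ra^{-n/2}\|F\|_p$ by \eqref{eq:multq}, and
$$
A_{T,h}f(x)=T^{2-n}e(x/T)(\Lambda G)(|x|^2),\qquad
\Lambda G(\sigma)=\int\chi_0(T\tau)e^{-i\sigma\tau/(1-4h\tau)}\check G(\tau)\,d\tau.
$$

On the support of the integrand $|4h\tau|\leq\frac34$. So $\tau\mapsto\tau/(1-4h\tau)$ is uniformly bi-Lipschitz, and $\Lambda$ is bounded on $L^2(\R)$ by Plancherel. The $L^1(d\rho)$ norm of the kernel $\Lambda(\sigma,\rho)$ equals $\|\widehat\gamma\|_1$, where
$$
\gamma(u)=\chi_0(u)\exp\Big(-\frac{4i\sigma h}{T^2}\,\frac{u^2}{1-4hu/T}\Big).
$$
We have $\|\widehat\gamma\|_1\les\|\gamma\|_2^{1/2}\|\gamma\|_{H^1}^{1/2}\les\la h\ra^{1/2}\la\sigma/T^2\ra^{1/2}$. Interpolation between $L^2$ and $L^\infty$ yields
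$$
\|\la\sigma/T^2\ra^{-1/2}\Lambda G\|_p\les\la h\ra^\delta\|G\|_p.
$$
The weight is absorbed by the decay of $e(x/T)$. Applying Lemma~\ref{lem:avg} to $f$ and $g$, we find
$$
|\la g,A_{T,h}f\ra|\les\la h\ra^{\delta-n/2}\|\omega_T^{1/p}g\|_{p'}\|\omega_T^{1/p'}f\|_p.
$$
Since $\delta-n/2<-1$, integration in $h$ gives \eqref{eq:loc}.
\end{proof}

\begin{lemma}\label{lem:far}
The operator $R_{\rm far}$ is bounded on $L^p$.
\end{lemma}

\begin{proof}
We first prove three bounds for scalar functions $g$, the last one for $T\geq2$:
\begin{align}
\Big\|\int_{S-1}^{2S-1}g(s)\phi_s\,ds\Big\|_p&\les S^{\frac12-(n-1)\delta}\sup|g|,\label{eq:a}\\
\Big\|\int\zeta_T(t)g(t)\psi_t\,dt\Big\|_{p'}&\les T^{\frac12+n\delta}\sup|g|,\label{eq:b}\\
\Big\|\int\zeta_T(t)g(t)\psi_t\,dt\Big\|_{p'}&\les T^{\frac n2-\frac{n-1}p}\|\zeta_Tg\|_{\cV^q}.\label{eq:c}
\end{align}
Since $|\la\phi_s,\phi_{s'}\ra|\les\la s-s'\ra^{-n/2}$, we have $\|\int g\phi_s\,ds\|_2\les\|g\|_2$. Together with $\|\phi_s\|_\infty\les\la s\ra^{-n/2}$ and H\"older's inequality, this gives \eqref{eq:a}. Next, $x\psi_t=e^{itH_0}(x-2tD)\psi$. So the same $L^2$ bound holds for the integral in \eqref{eq:b} after multiplication by $\la x/T\ra^n$, and H\"older's inequality gives \eqref{eq:b}. For \eqref{eq:c}, pair the integral with $f\in L^p$. By \eqref{eq:sep} the pairing has the form $T^{2-n/2}\int\kappa_m\,(e(\cdot/T)f)^\flat\,d\rho$. Now use Lemma~\ref{lem:avg} and the second bound in \eqref{eq:multq}.

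Decompose $R_{\rm far}$ into pieces $R_{S,T}$, which contain $\zeta_T(t)$ and have $S-1\leq s<2S-1$. On each piece $\la t-s\ra\gtrsim S+T$. If $S\geq T/16$, then \eqref{eq:a} and \eqref{eq:b} give
$$
\|R_{S,T}\|_{p\to p}\les S^{\frac12-(n-1)\delta-\frac n2}\,T^{\frac12+n\delta}.
$$
The sum over $T\leq16S$ is $O(S^{1+\delta-n/2})$, which is summable in $S$.

If $S<T/16$, the piece vanishes for $L=K^*$. For $L=K$ we have $s\leq T/8$, and the restriction $|t-s|>T/4$ holds automatically. Use \eqref{eq:K2q}, applying \eqref{eq:c} to $K'$ and \eqref{eq:b} to $K''$. This gives
$$
\|R_{S,T}\|_{p\to p}\les S^{\frac12-(n-1)\delta}\big(T^{-\frac{n-1}p}+T^{\frac{3-n}2-\frac np}\big)\les S^{1-\frac n2}(S/T)^{\frac{n-1}p},
$$
which is summable because $p<\infty$.
\end{proof}

Lemmas~\ref{lem:remM}--\ref{lem:far} prove Proposition~\ref{prop:rem}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the bounds in Theorem~\ref{thm:var}]
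Lemma~\ref{lem:born} and Minkowski's inequality control the second and third terms of \eqref{eq:exp}. The bound in Proposition~\ref{prop:rem} uses a fixed number of Schwartz seminorms of $\phi$ and $\psi$. So the last sum in \eqref{eq:exp} converges in operator norm when $N$ is large. The ranges of $p$ are symmetric under duality, which gives the bounds for $W(s)^*$.
\end{proof}

\section{Oscillating Potentials}\label{sec:osc}

An oscillating potential shifts the energy by a fixed amount $c$. The radial frequency then changes by the nonlinear map $|\xi|\mapsto\sqrt{|\xi|^2+c}$. Nonlinear changes of the frequency variable are known to be incompatible with $L^p$ multiplier bounds \cite{LO}. We need only the following elementary form of that fact. In this section $T\geq1$ is a real parameter.

\begin{lemma}\label{lem:packets}
Let $n\geq2$, $c\neq0$ and $1\leq r\leq2$. If $\widehat f\in C_c^\infty(\R^n\setminus0)$ and $\widehat g\in C_c^\infty(\{|\xi|^2+c>0\})$, then
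$$
\big\|e^{iT\sqrt{H_0}}f\big\|_r\,\big\|e^{iT\sqrt{H_0+c}}g\big\|_{r'}\les T^{-(\frac1r-\frac12)}.
$$
\end{lemma}

\begin{proof}
Stationary phase on the sphere gives $|e^{iT\sqrt{H_0}}f|\les T^{-(n-1)/2}\la|x|-T\ra^{-N}$ for every $N$. So the first norm is $O(T^{(n-1)(1/r-1/2)})$. The Hessian of $\sqrt{|\xi|^2+c}$ has eigenvalues $(|\xi|^2+c)^{-1/2}$ and $c(|\xi|^2+c)^{-3/2}$, and is thus non-degenerate. The second function is therefore $O(T^{-n/2})$ in $L^\infty$ and $O(1)$ in $L^2$. Its $L^{r'}$ norm is $O(T^{-n(1/r-1/2)})$.
\end{proof}

\begin{proof}[Proof of the last claim in Theorem~\ref{thm:var}]
Let $V=\la t\ra^{-1/q}\cos t\,V_0(x)$, where $0\leq V_0\in C_c^\infty(\{|x|<\frac12\})$ is not zero. Since $\Var_q(\cos;[T,2T+1])\les\la T\ra^{1/q}$ and the only limit point is zero, the hypotheses of the theorem hold.

Let $j(\lambda,x)=\int_{S^{n-1}}e^{i\sqrt\lambda\theta\cdot x}d\theta$. This is positive for $0<\lambda\leq3$ and $|x|<\frac12$. Fix a non-zero real $\beta\in C_c^\infty((1,2))$ and put
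$$
f_l=\int e^{iT\sqrt\lambda}\beta(\lambda)j(\lambda+l,\cdot)\,d\lambda,\qquad u_l(t)=e^{-itH_0}f_l,\qquad l=0,1.
$$
The functions $f_0$ and $f_1$ have disjoint Fourier supports. For $t\in[T/4,T]$, stationary phase at $\lambda_*=T^2/4t^2$ gives
$$
u_l(t,x)=T^{-1/2}e^{-ilt}\gamma\,\beta(\lambda_*)j(\lambda_*+l,x)+O(T^{-3/2}),\qquad|\gamma|^2=8\pi\lambda_*^{3/2},
$$
where $\gamma=\gamma(t,T)$ does not depend on $l$ or $x$. For all other $t\geq0$ we have $u_l=O((T+t)^{-N})$. These estimates hold in every $C^k(\{|x|\leq1\})$.

For $l\neq l'$, Duhamel's formula gives
$$
\la f_{l'},W(0)f_l\ra=i\int_0^\infty\la u_{l'},Vu_l\ra\,dt-\iint_{0<s<t}\la Vu_{l'}(s),U(s,t)Vu_l(t)\ra\,ds\,dt.
$$
By Lemma~\ref{lem:decay} below and Young's inequality, the double integral is $O(T^{-2/q})$. The single integral equals
$$
T^{-1}\int\la t\ra^{-1/q}e^{\pm it}\cos t\;b(t/T)\,dt+O(T^{-1-1/q})
$$
for a fixed non-zero function $0\leq b\in C_c^\infty((0,\infty))$. Since $2e^{\pm it}\cos t=1+e^{\pm2it}$, the Riemann--Lebesgue lemma shows that $|\la f_{l'},W(0)f_l\ra|\gtrsim T^{-1/q}$ for large $T$.

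Suppose $W(0)$ is bounded on $L^p$. Take $l=1$ if $p>2$, and $l=0$ if $p<2$. Lemma~\ref{lem:packets} with $c=-1$ bounds the same quantity by $CT^{-\delta}$. Hence $\delta\leq1/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
By scaling we may assume that the period is $2\pi$. We may also assume $M\geq2$. The operators $S(s)=W_-(s)^*W_+(s)$ satisfy
$$
S(s)=e^{-isH_0}S(0)e^{isH_0},\qquad S(2\pi)=S(0).
$$
Thus $S(0)$ commutes with every bounded Borel function of $H_0$ of period one.

We first show that $S(0)$ conserves energy above $M^2$. Let $I,I'\subset(M^2,\infty)$ be disjoint closed intervals of length less than $\frac14$. Let $\widehat f$ and $\widehat g$ be smooth and supported where $|\xi|^2\in I$ and $|\xi|^2\in I'$, respectively. We claim that $\la g,S(0)f\ra=0$. This is clear unless $I'$ meets $I+m$ for an integer $m$, which must be non-zero.

In that case choose a real function $\Phi$ of period one as follows. If $p>2$, let $\Phi(\lambda)=\sqrt\lambda$ on $I'\cup(I+m)$. If $p<2$, let $\Phi(\lambda)=\sqrt\lambda$ on $I\cup(I'-m)$. Put $f_T=e^{iT\Phi(H_0)}f$ and $g_T=e^{iT\Phi(H_0)}g$. Lemma~\ref{lem:packets} gives $\|f_T\|_p\|g_T\|_{p'}\les T^{-\delta}$.

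Since $\Phi'>0$ on $I'$, the phase $|t||\xi|^2+T\Phi(|\xi|^2)$ has gradient of size comparable to $|t|+T$ on the support of $\widehat g$. By non-stationary phase,
$$
\|(W_-(0)-1)g_T\|_2\leq\int_{-\infty}^0\|V(t)e^{-itH_0}g_T\|_2\,dt\les\int_{-\infty}^0(T+|t|)^{-1-\epsilon}dt\les T^{-\epsilon}.
$$
Hence \eqref{eq:perhyp} implies
$$
\la g,S(0)f\ra=\la W_-(0)g_T,W_+(0)f_T\ra=O(T^{-\delta}+T^{-\epsilon}),
$$
and the claim follows. So the compression of $S(0)$ to energies above $M^2$ commutes with the spectral projections of $H_0$. The compression of $S(s)$ is therefore independent of $s$.

We now recover $V(s,\cdot)$ by the high velocity method of Enss and Weder \cite{EW}. Let $\widehat f,\widehat g\in C_c^\infty$ and $\theta\in S^{n-1}$, and put $f^v=e^{iv\theta\cdot x}f$, $g^v=e^{iv\theta\cdot x}g$. For large $v$,
$$
\|\la x\ra^{-1-\epsilon}e^{-itH_0}f^v\|_2=\|\la x+2vt\theta\ra^{-1-\epsilon}e^{-itH_0}f\|_2\les\la vt\ra^{-1-\epsilon},
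$$
and likewise for $g$. In particular $\|U(s+t,s)W_-(s)g^v-e^{-itH_0}g^v\|_2\les v^{-1}$ for all $t$. Since $S-1=W_-^*(W_+-W_-)$, Duhamel's formula gives
\begin{align*}
\la g^v,(S(s)-1)f^v\ra&=i\int_\R\la U(s+t,s)W_-(s)g^v,V(s+t)e^{-itH_0}f^v\ra\,dt\\
&=i\int_\R\la e^{-itH_0}g,V(s+t,\cdot+2vt\theta)e^{-itH_0}f\ra\,dt+O(v^{-2}).
\end{align*}
Multiply by $2v$ and substitute $r=2vt$. By dominated convergence, the limit as $v\to\infty$ is $i\int_\R\la g,V(s,\cdot+r\theta)f\ra\,dr$. This must be independent of $s$.

It follows that $V(s,\cdot)-V(0,\cdot)$ has integral zero over every line. Averaging in $\theta$ shows that its convolution with $|x|^{1-n}$ vanishes. The function lies in $L^a$ for some $1<a<n$, where this Riesz potential is injective. Hence $V(s,\cdot)=V(0,\cdot)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:exp}}\label{sec:exp}

We first remove the bound states, then prove local decay, and finally separate the high frequency part of the expansion. We call an operator \emph{smoothing} if its kernel belongs to $\cS(\R^{2n})$.

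\begin{lemma}\label{lem:bound}
Under the hypotheses of Theorem~\ref{thm:main} there are orthogonal projections $P(t)$, with kernels in $\cM(\cS(\R^{2n}))$, such that $P(t)U(t,s)=U(t,s)P(s)$. If $t_j\to\infty$ and $V(t_j)\to V_\infty$, then $P(t_j)$ converges in $\cS(\R^{2n})$ to the projection $P_\infty$ onto the negative spectrum of $H_0+V_\infty$.
\end{lemma}

\begin{proof}
For some $c>0$ and all large $t$, $H(t)$ has no spectrum in $(-c,0)$. Otherwise there would be eigenvalues $-\eta_j\to0$ of $H(t_j)$, with $V(t_j)\to V_\infty$. The non-invertible operators $1+(H_0+\eta_j)^{-1}V(t_j)$ on $C_0(\R^n)$ would converge in norm to $1+H_0^{-1}V_\infty$. But this operator is invertible, by regularity and the Fredholm alternative.

Let $\Gamma$ be a fixed contour that surrounds the negative spectrum for all large $t$ and stays a positive distance from the spectrum. Commuting with $x$ and $D$ shows that, for $z\in\Gamma$, the resolvent $(H(t)-z)^{-1}$ is uniformly bounded on each polynomially weighted Sobolev space. Its $l$th time derivative is $O(t^{-l})$.

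Write $X=O_\infty(t^{-a})$ if $X(t)$ is smoothing for large $t$ and $\partial_t^lX=O(t^{-a-l})$ in $\cS(\R^{2n})$ for all $l$. The negative spectral projection of $H(t)$ is
$$
\Pi_0=\frac1{2\pi i}\oint_\Gamma(H_0-z)^{-1}V(H-z)^{-1}\,dz.
$$
This operator and its time derivatives gain two derivatives and arbitrary decay in $x$. Differentiating $\Pi_0=\Pi_0^m$ with $m$ large shows that $\Pi_0=O_\infty(1)$.

We use the iteration from adiabatic theory \cite{Nen}. Set
$$
G_0=H,\qquad G_{j+1}=H-i[\dot\Pi_j,\Pi_j],
$$
where $\Pi_j$ is the spectral projection of the self-adjoint operator $G_j$ inside $\Gamma$, defined for large $t$. We have $G_1-G_0=O_\infty(t^{-1})$. If $G_{j+1}-G_j=O_\infty(t^{-j-1})$, the resolvent identity gives $\Pi_{j+1}-\Pi_j=O_\infty(t^{-j-1})$, and hence $G_{j+2}-G_{j+1}=O_\infty(t^{-j-2})$. Since $[[\dot\Pi_j,\Pi_j],\Pi_j]=\dot\Pi_j$ and $[G_j,\Pi_j]=0$, we conclude that
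\begin{equation}\label{eq:adiab}
E_j:=\dot\Pi_j+i[H,\Pi_j]=i[G_{j+1}-G_j,\Pi_j]=O_\infty(t^{-j-1}).
\end{equation}

For $j\geq1$ the norm limit $P(s)=\lim_{t\to\infty}U(s,t)\Pi_j(t)U(t,s)$ therefore exists. It does not depend on $j$, it is an orthogonal projection, and it intertwines with $U$. For large $s$,
$$
P(s)-\Pi_j(s)=\int_s^\infty U(s,t)E_j(t)U(t,s)\,dt.
$$
Commuting the equation with $x^\alpha D^\beta$, and inducting on $2|\alpha|+|\beta|$, shows that Schwartz seminorms of solutions grow at most polynomially in $|t-s|$. Given any seminorm on $\cS(\R^{2n})$, we can thus choose $j$ so that $P-\Pi_j=O(s^{-1})$ in that seminorm. Now \eqref{eq:adiab} and $\dot P=-i[H,P]$ show that $P-\Pi_0$ and $\dot P$ are $O(s^{-1})$ in every seminorm. The intertwining relation gives the required bounds on bounded time intervals. Finally, $\Pi_0(t_j)\to P_\infty$ in operator norm, and hence in $\cS(\R^{2n})$, since bounded sets there are precompact.
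\end{proof}

In the setting of Theorem~\ref{thm:var} put $P=P_\infty=0$. Following a device of Beceanu \cite{Bec}, replace $V$ by $\tV=V+iP$. For $s\leq t$ the propagator of $H_0+\tV$ is the contraction
$$
\tU(s,t)=U(s,t)\big(1-P(t)+e^{s-t}P(t)\big).
$$
Since $P(t)e^{-itH_0}f\to0$, replacing $U$ by $\tU$ does not change the wave operator.

Let $U_0(s,t)=e^{i(t-s)H_0}$. Define the weighted Sobolev spaces $Y^k=\la x\ra^{-k}H^k$ and $Z^k=\la x\ra^kH^k$, so that $Y^{-k}$ is dual to $Y^k$. From now on $k\geq n+2$ is even. Then $\tV$ belongs to $\cX$ as a family of operators from $Z^k$ to $Y^k$. The free kernel gives
\begin{equation}\label{eq:freedecay}
\|e^{ihH_0}\|_{Y^k\to Z^k}+\la h\ra\|\partial_he^{ihH_0}\|_{Y^{k+2}\to Z^k}\les\la h\ra^{-n/2}.
\end{equation}
For $s\leq c\leq t$ we have the Duhamel formulas
\begin{align}
w(t):=\tU(s,c)U_0(c,t)&=U_0(s,t)+i\int_s^c\tU(s,\rho)\tV(\rho)U_0(\rho,t)\,d\rho,\label{eq:D1}\\
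\tU(c,t)&=U_0(c,t)+i\int_c^tU_0(c,r)\tV(r)\tU(r,t)\,dr.\label{eq:D2}
\end{align}

\begin{lemma}\label{lem:decay}
In the operator norm from $Y^k$ to $Z^k$, we have $\|\tU(\cdot,\cdot+h)\|_\cX\les\la h\ra^{-n/2}$ for $h\geq0$.
\end{lemma}

\begin{proof}
Let $d(s,t)=\|\tU(s,t)\|_{Y^k\to Z^k}$. Call an interval \emph{$C$-good} if $d(s,t)\leq C\la t-s\ra^{-n/2}$ for all $s\leq t$ in it. Every bounded interval is good for some $C$, by Gronwall's inequality in $H^k$. If $[c,t]$ is $C$-good, then \eqref{eq:D1}, \eqref{eq:D2} and \eqref{eq:conv} give
\begin{equation}\label{eq:glue}
d(s,t)\les_C\la t-s\ra^{-n/2}+\int_s^cd(s,\rho)\la t-\rho\ra^{-n/2}\,d\rho.
\end{equation}
So the union of two adjacent $C$-good intervals is $C'$-good, with $C'$ independent of the intervals.

Let $V_\infty$ be a limit point and $H_\infty=H_0+V_\infty$. The theorem of Journ\'e, Soffer and Sogge \cite{JSS} applies to real Schwartz potentials in dimensions $n\geq3$ for which zero is neither an eigenvalue nor a resonance. As there are no positive eigenvalues, it gives
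$$
\|e^{ihH_\infty}(1-P_\infty)\|_{L^1\to L^\infty}\les|h|^{-n/2}.
$$
Combine this with the $L^2$ bound, commute with powers of $H_\infty$, and use elliptic regularity. We obtain
$$
\|e^{ih(H_\infty+iP_\infty)}\|_{Y^k\to Z^k}\les\la h\ra^{-n/2},\qquad h\geq0.
$$
Expand $\tU$ in a Dyson series around this propagator and use \eqref{eq:conv}. It follows that an interval is $C$-good if $\|\tV(t)-V_\infty-iP_\infty\|_{Z^k\to Y^k}\leq2\eta$ on its interior, for suitable $\eta,C>0$. The limit points of $\tV$ form a compact set, so $\eta$ and $C$ can be chosen independently of $V_\infty$.

For large $t$, $\tV(t)$ lies within $\eta$ of this compact set. The bound on the variation lets us divide $[t/2,t]$ into a bounded number of intervals on whose interiors $\tV$ oscillates by at most $\eta$. Indeed, choose each interval as long as possible. Then the oscillation on any two consecutive ones exceeds $\eta$, which bounds their number. Hence $[t/2,t]$ is good with a constant independent of $t$.

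In particular $\int_s^{2s}d(s,\rho)\,d\rho\les1$. For $t\geq2s$, \eqref{eq:glue} with $c=t/2$ gives
$$
d(s,t)\les\la t\ra^{-n/2}\Big(1+\int_s^td(s,\rho)\,d\rho\Big).
$$
Since $\la t\ra^{-n/2}$ is integrable, Gronwall's inequality shows that $[0,\infty)$ is good.

The bound on the $\cX$ norm now follows from Minkowski's inequality, \eqref{eq:conv} and the identity
$$
\tU(s',s'+h)-\tU(s,s+h)=i\int_0^h\tU(s',s'+\rho)\big[\tV(s'+\rho)-\tV(s+\rho)\big]\tU(s+\rho,s+h)\,d\rho.
$$
\end{proof}

The rest of the proof uses only Lemma~\ref{lem:decay} and the $\cX$ seminorms of $\tV$. These bounds persist when $\tV$ is replaced by $\tV(s_0+\cdot)$, so we take $s_0=0$.

We say that $a(t)=a(t,x,D)$ has \emph{order} $-j$ if
$$
\|\partial_x^\alpha\partial_\xi^\beta a(\cdot,x,\xi)\|_\cX\les\la x\ra^{-N}\la\xi\ra^{-j-|\beta|}\qquad\text{for all }\alpha,\beta,N.
$$
Thus $V$ has order $0$, and $P$ has every order. If $b$ has order $-1$, a dyadic decomposition in $\xi$ shows that
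\begin{equation}\label{eq:transl}
b(t)f(x)=\int V_u(t,x)f(x-u)\,du,
\end{equation}
where each $\cX(\cS)$ seminorm of $V_u$ is $O(|u|^{1-n}\la u\ra^{-N})$ for all $N$. For $a$ of order $-j\leq-1$, apply this to $a\la D\ra^{j-1}$. It shows that $a$ belongs to $\cX$ as a family of operators between weighted Sobolev spaces, gaining $j-1$ derivatives and arbitrary decay.

Let $\chi$ be smooth on $[0,\infty)$, equal to one on $[0,1]$ and zero on $[2,\infty)$. Define the truncated Born iterates
$$
a_0=\tV,\qquad a_{j+1}(s)=i\tV(s)\int_0^\infty\chi(h)e^{ihH_0}a_j(s+h)e^{-ihH_0}\,dh.
$$

\begin{lemma}\label{lem:symbols}
The operator $a_j$ has order $-j$.
\end{lemma}

\begin{proof}
Assume this for $a_j$. The symbol of $e^{ihH_0}a_j(s+h)e^{-ihH_0}$ is $(e^{ihH_0}a_j(s+h,\cdot,\xi))(x+2h\xi)$, and $e^{ihH_0}$ is uniformly continuous on $\cS$ for $0\leq h\leq2$. A $\xi$ derivative either lowers the order of $a_j$ or produces a factor $h$. After multiplication by $V(s,x)$ and integration in $h$, the $\cX$ norm of the derivative $\partial_x^\alpha\partial_\xi^\beta$ is therefore at most a constant times
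$$
\sum_{l\leq|\beta|}\la\xi\ra^{-j-|\beta|+l}\int_0^2h^l\la x\ra^{-2N}\la x+2h\xi\ra^{-N}\,dh\les\la x\ra^{-N}\la\xi\ra^{-j-1-|\beta|}
$$
for large $N$. The term with $P(s)$ in place of $V(s)$ is a smoothing operator composed with an operator whose symbol has all derivatives bounded in $\cX$. So it has every order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Fix an even $k\geq\max(2N,n+2)$ and put $J=2k+7$. Let $a=\sum_{j\leq J}a_j$. For $s\leq t$ define
\begin{align*}
\cE(s,t)&=i\tV(s)U_0(s,t)\Big[a_J(t)+(1-\chi(t-s))\sum_{j<J}a_j(t)\Big],\\
\cK(s,t)&=\cE(s,t)+i\tV(s)\int_s^t\tU(s,r)\cE(r,t)\,dr.
\end{align*}
By \eqref{eq:D2}, $\int_c^t\tU(c,r)\cE(r,t)\,dr=\int_c^tU_0(c,r)\cK(r,t)\,dr$. Hence, for $s\leq c\leq t$ and with $w$ as in \eqref{eq:D1},
\begin{equation}\label{eq:split}
\cK(s,t)=\cE(s,t)+i\tV(s)\int_s^c\tU(s,r)\cE(r,t)\,dr+i\tV(s)\int_0^{t-c}w(t-\rho)\cK(t-\rho,t)\,d\rho.
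\end{equation}

We first check that $\cK$ is tame, with the norm from $Y^{-k}$ to $Y^k$ in place of the absolute value. The operator $a_J$ maps $Y^{-k}$ to $Y^{k+4}$, so \eqref{eq:freedecay} applies to its contribution to $\cE$. In the other terms $h=t-s\geq1$. There $U_0$ has the kernel $ch^{-n/2}e^{-i|x-y|^2/4h}$, whose spatial derivatives are $O(h^{-n/2})$ times polynomials in $x$ and $y$. A derivative in $h$ gains a factor $h^{-1}$. The polynomials are absorbed by the decay of $\tV$ and $a_j$.

It follows that $\cE$ satisfies \eqref{eq:K1} as a map from $Y^{-k}$ to $Y^{k+2}$. So does $\cK$, by Lemma~\ref{lem:decay} and \eqref{eq:conv}. If $\cX=\cM$, then $\cE$ also satisfies \eqref{eq:K2M}, because $\la t\ra^{-1}\leq\la t-s\ra^{-1}$. If $\cX=\cV^q$ and $r\leq T/4$, then the size and the $q$-variation of $\cE(r,\cdot)$ on $[T/2,2T]$ are $O(T^{-n/2})$. In addition, \eqref{eq:D1}, \eqref{eq:freedecay} and Lemma~\ref{lem:decay} give, for $r\geq c$ and as maps from $Y^{k+2}$ to $Z^k$,
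\begin{equation}\label{eq:w}
\|w(r)\|\les\la r-s\ra^{-n/2},\qquad\|w'(r)\|\les\la r-s\ra^{-n/2}\big(\la r-s\ra^{-1}+\la r-c\ra^{-n/2}\big).
\end{equation}

Suppose $\cX=\cV^q$, $s\leq T/8$ and $t\in[T/2,2T]$. Take $c=T/4$ in \eqref{eq:split}. The part of the last integral with $\rho>T/8$ is $O(T^{1-n})$, and we call it $K''$. For $\rho\leq T/8$, the function $w(t-\rho)$ has size and total variation $O(T^{-n/2})$ in $t$, by \eqref{eq:w}. The function $\cK(t-\rho,t)$ has size and $q$-variation $O(\la\rho\ra^{-n/2})$, by \eqref{eq:K1}. Together with the bounds on $\cE$, this proves \eqref{eq:K2q}.

Suppose $\cX=\cM$. Differentiate \eqref{eq:split} in $t$ with $c$ fixed, and then set $c=(s+t)/2$ and $h=t-s$. The first two terms contribute $O(\la h\ra^{-n/2-1})$. The derivative of the last integral is
$$
w(c)\cK(c,t)+\int_c^tw'(r)\cK(r,t)\,dr+\int_c^tw(r)(\partial_r+\partial_t)\cK(r,t)\,dr.
$$
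By \eqref{eq:w}, \eqref{eq:K1}, \eqref{eq:conv} and $r\geq h/2$, this is $O(\la h\ra^{-n}+\la h\ra^{-n/2-1})$. This proves \eqref{eq:K2M}.

Since $\|e_\alpha\|_{Y^{-k}}\les\la\alpha\ra^{-k/2}$, the coefficients $K_{\alpha\beta}=\la e_\alpha,\cK e_\beta\ra$ have the stated properties.

It remains to identify the wave operator. For $f\in\cS$ set
$$
F(s)=a(s)e^{-isH_0}f+\int_s^\infty\cK(s,t)e^{-itH_0}f\,dt,\qquad
v(s)=e^{-isH_0}f+i\int_s^\infty U_0(s,t)F(t)\,dt.
$$
We have $\|F(s)\|_2\les\la s\ra^{-n/2}$, and all integrals converge absolutely in $L^2$. The definitions of $a_j$ and $\cE$ give
$$
\tV(s)v(s)=a(s)e^{-isH_0}f+\int_s^\infty\Big[\cE(s,t)+i\tV(s)\int_s^tU_0(s,r)\cK(r,t)\,dr\Big]e^{-itH_0}f\,dt.
$$
By \eqref{eq:split} with $c=s$, the bracket equals $\cK(s,t)$. So $\tV v=F$, and $v$ solves $i\partial_sv=(H_0+\tV)v$. Since $\|v(s)-e^{-isH_0}f\|_2\to0$ and $\tU(0,s)$ is a contraction,
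$$
W(0)f=v(0)=f+i\int_0^\infty e^{isH_0}F(s)\,ds.
$$
Apply \eqref{eq:transl} to $b=a-V$, which has order $-1$, and expand $\cK$ in Hermite functions. Translations commute with $e^{-itH_0}$, so this is \eqref{eq:exp}.
\end{proof}

\end{document}
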